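\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mainthm}[thm]{Main Theorem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\HQ}{\langle Q\rangle}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\adj}{adj}

\begin{document}

\title[Rational points on conics]
{A Short Proof of the Uniform Count of Rational Points on Conics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Sofos's asymptotic formula for
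rational points of bounded height on a smooth conic over $\Q$. The dependence
on the coefficients of the conic is slightly improved, and the leading
constant is computed directly.
\end{abstract}

\maketitle

\section{Introduction}

Let $Q\in\Z[x_1,x_2,x_3]$ be a non-singular quadratic form which is isotropic
over $\Q$. Write $\HQ$ for the largest absolute value of its coefficients.
With $A$ the symmetric matrix such that $Q(\bx)=\frac12\bx^TA\bx$, the
discriminant is $\Delta_Q:=-\frac12\det A$, so that $|\Delta_Q|\ll\HQ^3$.
Given a norm $\|.\|$ on $\R^3$ and $B>0$, we study
\[
N(Q,B):=\#\{\bx\in\Z^3_{\mathrm{prim}}: Q(\bx)=0,\ \|\bx\|\le B\},
\]
where $\Z^n_{\mathrm{prim}}$ is the set of integer vectors whose coordinates
have greatest common divisor $1$.

The formula $N(Q,B)\sim c_QB$ goes back to Franke, Manin and
Tschinkel~\cite{fmt}, and the interpretation of $c_Q$ to Peyre~\cite{peyre}.
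Heath-Brown~\cite[Cor.~2]{hb96} treated a smoothly weighted count by the
circle method. Sofos~\cite[Theorem~1.1]{sofos} obtained an error term of order
$B^{1/2}(\log B)\HQ^5$, and it is his theorem that we reprove here.

Several related results have appeared since. Frei, Loughran and
Sofos~\cite[Theorem~3.1]{fls} deal with conics through $(0:1:0)$ over number
fields. For smooth weights, Heath-Brown~\cite{hb23} obtains a much better
dependence on $Q$, with an error of order $B^{3/4}\log B$, by decomposing the
zeros into classes one prime at a time. Olechnowicz~\cite{ole} counts points
by their height under an arbitrary morphism of projective spaces, with an
error term expressed through Lipschitz parameters.

The leading constant is $c_Q:=\frac12\sigma_\infty\prod_p\sigma_p$, where
\begin{align*}
\sigma_\infty&:=\lim_{\epsilon\to0}\frac1{2\epsilon}
\vol\{\bx\in\R^3:\|\bx\|\le1,\ |Q(\bx)|\le\epsilon\},\\
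\sigma_p&:=\lim_{n\to\infty}p^{-2n}\,
\#\{\bx\bmod p^n: p\nmid\bx,\ Q(\bx)\equiv0\bmod p^n\}.
\end{align*}
As in~\cite{sofos}, we put
\[
K_0:=1+\sup_{\bx\ne\mathbf 0}\frac{\|\bx\|_\infty}{\|\bx\|},
\]
and say that $\|.\|$ is isometric to the maximum norm if it has the form
$\|\bx\|=\|\mathfrak g\bx\|_\infty$ with $\mathfrak g\in GL_3(\R)$.

\begin{mainthm}\label{main}
Suppose that $Q$ is a non-singular isotropic integral ternary quadratic form
and that $\|.\|$ is isometric to the maximum norm. For all $B\ge2$ we have
\[
N(Q,B)=c_QB+O\bigl((BK_0)^{1/2}\log(BK_0)\,|\Delta_Q|\,\HQ^{3/2}\bigr),
\]
with an absolute implied constant.
\end{mainthm}

Since $|\Delta_Q|\HQ^{3/2}\ll\HQ^{9/2}\le\HQ^5$, this contains the main
theorem of~\cite{sofos}. Remark~\ref{better}, which the proof does not use,
lowers the exponent to $15/4+\epsilon$.

Like Sofos, we parametrise the conic and count lattice points in the plane.
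The matrix displayed in~\eqref{Pi}, the use of its adjugate and the region $V$
come from his paper. The saving starts in \S\ref{s:par}, where we bound a
parametrisation of $Q$ itself. There is then no special shape of conic to
treat first, and no unimodular transformation whose size must be controlled.
The bound is good enough that in \S\ref{s:lat} we can sum trivially over all
residue classes modulo $|\Delta_Q|$. This dispenses with the prime-by-prime
estimates for congruences in~\cite[\S2]{sofos}, with the sieve for the exact
common divisor of the parametrising forms, and with the resulting divisor
sums. One M\"obius inversion gives the asymptotic formula in \S\ref{s:asy}.
Finally, in \S\ref{s:proof}, a single substitution evaluates the densities at
all places. It replaces the appeal to~\cite{fmt} and~\cite{peyre} by which the
constant is identified in~\cite{sofos}.

\medskip
\noindent{\bf Notation.}
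Implied constants are absolute unless they carry a subscript. Vectors are
treated as columns. For a vector or a matrix, $\|.\|_\infty$ is the largest
absolute value of an entry. We abbreviate $D:=|\Delta_Q|$. A starred sum over
$\ba\bmod n$ runs over the $\ba\in(\Z/n\Z)^2$ with $\gcd(\ba,n)=1$.

\section{Parametrisation of the conic}\label{s:par}

Identities of the following kind are classical; see Simon~\cite{simon}, and
Heath-Brown~\cite[Theorems~1 and~2]{hb23} for versions with size bounds. Our
size bound adapts the argument behind Cassels's estimate for the least zero of
a quadratic form~\cite{cassels}. We use the reduction theorem of Lagrange and
Gauss: a plane lattice $\Lambda$ has a basis $\bv_1,\bv_2$ whose Euclidean
lengths are its successive minima, and $|\bv_1||\bv_2|\ll\det\Lambda$.

\begin{lem}\label{matrix}
There is an integer $3\times3$ matrix $\Pi$ such that
\[
Q(\Pi\by)=\Delta_Q\,(y_2^2-y_1y_3),\qquad
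|\det\Pi|=D,\qquad \|\Pi\|_\infty\ll\HQ^{3/2}.
\]
\end{lem}

\begin{proof}
Choose an integer zero $\bxi\ne\mathbf0$ of $Q$ with $h:=\|\bxi\|_\infty$
minimal. It is primitive, and after permuting the variables we have
$|\xi_3|=h$. Project $\Z^3$ along $\bxi$ to the plane $x_3=0$. The kernel is
$\Z\bxi$, and the image is a lattice $\Lambda$ with
$\Z^2\subseteq\Lambda\subseteq h^{-1}\Z^2$. Lift a reduced basis
$\bv_1,\bv_2$ of $\Lambda$ to $\bw_1,\bw_2\in\Z^3$. The matrix
$U:=(\bw_1|\bxi|\bw_2)$ is then unimodular, so
$1=|\det(\bv_1|\bxi|\bv_2)|=h\det\Lambda$. Hence
\begin{equation}\label{reduced}
|\bv_1|\le|\bv_2|\le1,\qquad h|\bv_1||\bv_2|\ll1.
\end{equation}

As $Q(\bxi)=0$, we have $Q(U(x,y,z))=g(x,z)+yL(x,z)$ for integral forms
$g=ax^2+dxz+fz^2$ and $L=bx+ez$. Taking discriminants gives
$\Delta_Q=ae^2-bde+fb^2$. Define
\begin{equation}\label{Pi}
\Pi:=U\begin{pmatrix}b&e&0\\-a&-d&-f\\0&b&e\end{pmatrix},
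\qquad \bq(s,t):=\Pi\begin{pmatrix}s^2\\st\\t^2\end{pmatrix}.
\end{equation}
Then $\det\Pi=\pm\Delta_Q$, and
\begin{equation}\label{q}
\bq(s,t)=U\bigl(sL(s,t),\,-g(s,t),\,tL(s,t)\bigr)
\end{equation}
is a zero of $Q$. So the quadratic form $Q(\Pi\by)$ vanishes at every
$(s^2,st,t^2)$, which makes it a multiple of $y_2^2-y_1y_3$. The multiplier is
its value at $(0,1,0)$, namely $g(e,b)-dL(e,b)=\Delta_Q$.

To bound $\Pi$, consider
\[
\Phi(\bv):=(\bxi^TA\bv)\,\bv-Q(\bv)\,\bxi\qquad(\bv\in\R^3).
\]
For real $c$ we have $Q(\bv+c\bxi)=Q(\bv)+c\,\bxi^TA\bv$ and
$\bxi^TA\bxi=0$, whence $\Phi(\bv+c\bxi)=\Phi(\bv)$. Therefore \eqref{q} reads
\[
\bq(s,t)=\Phi(s\bw_1+t\bw_2)=\Phi(s\bv_1+t\bv_2),
\]
and so $\|\bq(s,t)\|_\infty\ll\HQ h\,|s\bv_1+t\bv_2|^2$. Now $\bq(1,0)$ is a
non-trivial integer zero of $Q$, so the minimality of $h$ forces
$\HQ|\bv_1|^2\gg1$. The columns of $\Pi$ are $\bq(1,0)$,
$\bq(1,1)-\bq(1,0)-\bq(0,1)$ and $\bq(0,1)$. By~\eqref{reduced},
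\[
\|\Pi\|_\infty\ll\HQ h|\bv_2|^2\le\HQ h|\bv_2|
\ll\frac{\HQ}{|\bv_1|}\ll\HQ^{3/2}.\qedhere
\]
\end{proof}

We keep this $\Pi$ and $\bq$ from now on, and note the identity
\begin{equation}\label{adj}
\adj(\Pi)\,\bq(s,t)=\pm D\,(s^2,st,t^2).
\end{equation}
For $\bu\in\Z^2$ let $\lambda(\bu):=\gcd(\bq(\bu),D)$. This depends only on
$\bu\bmod D$. The same periodicity is exploited for general morphisms
in~\cite{ole}.

\begin{lem}\label{param}
For every $B>0$,
\[
N(Q,B)=\#\{\bu\in\Z^2_{\mathrm{prim}}:\|\bq(\bu)\|\le B\lambda(\bu)\}.
\]
\end{lem}

\begin{proof}
The map $(s:t)\mapsto(s^2:st:t^2)$ is a bijection from $\mathbb P^1(\Q)$ to
the rational points of the conic $y_2^2=y_1y_3$. By Lemma~\ref{matrix}, $\bq$
therefore induces a bijection from $\mathbb P^1(\Q)$ to the rational points of
$Q=0$. On either side a point has exactly two primitive representatives. If
$\bu$ is primitive then $\gcd(\bq(\bu))$ divides $D$ by~\eqref{adj}, so the
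pair $\pm\bu$ corresponds to the pair $\pm\bq(\bu)/\lambda(\bu)$.
\end{proof}

\section{Counting lattice points}\label{s:lat}

Lemma~\ref{param} leads us to dilates of the region
\[
V:=\{\bu\in\R^2:\|\bq(\bu)\|\le1\}.
\]
Put $\rho:=\sup_{\bu\in V}\|\bu\|_\infty$. On $V$ we have
$\|\bq(\bu)\|_\infty\le K_0$, so \eqref{adj} and Lemma~\ref{matrix} give
\begin{equation}\label{rho}
D\rho^2\ll K_0\|\Pi\|_\infty^2\ll K_0\HQ^3.
\end{equation}
The next lemma is a case of Davenport's principle~\cite{dav}, and we include
the short proof.

\begin{lem}\label{slice}
For any $T>0$, each translate of $\Z^2$ has $\vol(V)T^2+O(1+\rho T)$ points
in $TV$.
\end{lem}

\begin{proof}
Since $\|\bx\|=\|\mathfrak g\bx\|_\infty$, the intersection of $TV$ with a
line is given by six inequalities of degree at most $2$ in one variable. It is
thus a union of $O(1)$ intervals. Let $F$ be the indicator function of $TV$.
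In either variable, the sum of $F$ over a translate of $\Z$ differs from the
integral by $O(1)$. As $F$ vanishes outside $[-\rho T,\rho T]^2$, we obtain
\begin{align*}
\sum_s\sum_tF(s,t)&=\int\sum_sF(s,t)\,dt+O(1+\rho T)\\
&=\iint F(s,t)\,ds\,dt+O(1+\rho T).\qedhere
\end{align*}
\end{proof}

We now relax primitivity to a condition modulo $D$. Let
\[
M(B):=\#\{\bu\in\Z^2\setminus\{\mathbf0\}:
\gcd(\bu,D)=1,\ \|\bq(\bu)\|\le B\lambda(\bu)\},
\]
and put
\[
\gamma:=\frac{\vol(V)}{D^2}\sideset{}{^*}\sum_{\ba\bmod D}\lambda(\ba),
\qquad E:=D^{3/2}\rho.
\]

\begin{lem}\label{count}
For every $B>0$ we have $M(B)=\gamma B+O(EB^{1/2})$.
\end{lem}

\begin{proof}
Let $R:=\rho(BD)^{1/2}$, so that the claimed error is $O(DR)$. Suppose first
that $R\ge D$. In the class $\ba\bmod D$ we count, apart possibly from the
origin, the points of $\ba/D+\Z^2$ in $TV$, where
$T=(B\lambda(\ba))^{1/2}/D$. Since $\lambda(\ba)\le D$, Lemma~\ref{slice}
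shows that their number is
\[
\vol(V)B\lambda(\ba)/D^2+O(R/D).
\]
Summing over the at most $D^2$ classes gives the claim.

Suppose next that $R<D$. The points counted by $M(B)$ are non-zero and lie in
$[-R,R]^2$, so $M(B)\ll R^2$. Also $\gamma B\le\vol(V)DB\le4R^2$. Both
quantities are therefore $O(DR)$.
\end{proof}

\section{The asymptotic formula}\label{s:asy}

We first prove the formula with the constant
\[
c_Q':=\gamma\prod_{p\nmid D}(1-p^{-2})
=\gamma\sum_{\gcd(m,D)=1}\frac{\mu(m)}{m^2}.
\]

\begin{prop}\label{asym}
For $B\ge2$ we have
\[
N(Q,B)=c_Q'B+O\bigl(EB^{1/2}\log(BK_0)\bigr).
\]
\end{prop}

\begin{proof}
The non-zero $\bu\in\Z^2$ with $\gcd(\bu,D)=1$ are exactly the vectors
$m\bu'$ with $\bu'$ primitive and $m\ge1$ coprime to $D$, each arising once.
Here $\bq(\bu)=m^2\bq(\bu')$ and $\lambda(\bu)=\lambda(\bu')$. By
Lemma~\ref{param}, for all $B>0$,
\[
M(B)=\sum_{\gcd(m,D)=1}N(Q,B/m^2).
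\]
Non-zero integer vectors have $\|\bx\|>1/K_0$, so both $N(Q,B)$ and $M(B)$
vanish for $B\le1/K_0$. In particular, Lemma~\ref{count} at $B=1/K_0$ shows
that $\gamma\ll EK_0^{1/2}$.

Now let $B\ge2$ and $X:=(BK_0)^{1/2}$. M\"obius inversion and
Lemma~\ref{count} give
\begin{align*}
N(Q,B)&=\sum_{\substack{m\le X\\ \gcd(m,D)=1}}\mu(m)M(B/m^2)\\
&=c_Q'B+O\Bigl(\frac{\gamma B}{X}+EB^{1/2}\sum_{m\le X}\frac1m\Bigr).
\end{align*}
Here $\gamma B/X\ll EB^{1/2}$, and the last sum is $O(\log(BK_0))$.
\end{proof}

\section{The proof of Theorem~\ref{main}}\label{s:proof}

It remains to compare $c_Q'$ with $c_Q$. The following lemma is an explicit
instance of the compatibility of Tamagawa measures with isomorphisms
(compare~\cite{peyre}), and we prove it directly. Haar measure on $\Q_p$ is
normalised by $\vol(\Z_p)=1$, and $|.|_p$ denotes the $p$-adic maximum norm.

\begin{lem}\label{dens}
We have $\sigma_\infty=2\vol(V)$ and, for every prime $p$,
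\[
\sigma_p=\int_{\Z_p^2\setminus p\Z_p^2}\frac{d\bu}{|\bq(\bu)|_p}.
\]
\end{lem}

\begin{proof}
Let $k=\R$ and $\Omega=\{\|\bx\|\le1\}$, or else $k=\Q_p$ and
$\Omega=\{|\bx|_p=1\}$. Write $|.|$ for the absolute value of $k$, and let
$\nu:=\vol\{w\in k:|w|\le1\}$. In both cases the density is
\begin{align*}
\sigma&=\lim_{\eta\to0}\frac{\vol\{\bx\in\Omega:|Q(\bx)|\le|\Delta_Q\eta|\}}
{\nu|\Delta_Q\eta|}\\
&=\lim_{\eta\to0}\frac{\vol\{\by\in\Pi^{-1}\Omega:|y_2^2-y_1y_3|\le|\eta|\}}
{\nu|\eta|},
\end{align*}
where $\eta\in k^\times$ and the second line follows from Lemma~\ref{matrix}.

Choose $C$ with $|y_i|\le C$ on $\Pi^{-1}\Omega$. Points of the last set with
$|y_1|\le|\eta|$ have $|y_2|^2\le(C+1)|\eta|$. They occupy a volume
$O_C(|\eta|^{3/2})$ and may be discarded. For the others substitute, one
coordinate at a time,
\[
\by=(r,\ rt,\ rt^2-\eta w/r).
\]
Then $y_2^2-y_1y_3=\eta w$ and $d\by=|\eta|\,dr\,dt\,dw$. So $\nu\sigma$ is
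the limit of the volumes of the sets
\[
\{(r,t,w):|r|>|\eta|,\ |w|\le1,\ \Pi(r,rt,rt^2-\eta w/r)\in\Omega\}.
\]
All of them lie in the region $|r|\le C$, $|rt^2|\le C+1$, $|w|\le1$, whose
volume is finite because $|r|^{-1/2}$ is locally integrable. As $\eta\to0$,
their indicator functions tend to that of
$\{r\bq(1,t)\in\Omega,\ |w|\le1\}$, except where $r=0$ or
$r\bq(1,t)\in\partial\Omega$. This excludes at most three values of $r$ for
each $t$. By dominated convergence the limit exists, and
\[
\sigma=\vol\{(r,t)\in k^2:r\bq(1,t)\in\Omega\}.
\]
Integrating over $r$, we find
\[
\sigma_\infty=2\int_\R\frac{dt}{\|\bq(1,t)\|},\qquad
\sigma_p=\Bigl(1-\frac1p\Bigr)\int_{\Q_p}\frac{dt}{|\bq(1,t)|_p}.
\]

To recognise these as the stated values, put $\bu=(s,st)$, so that
$d\bu=|s|\,ds\,dt$ and $\bq(\bu)=s^2\bq(1,t)$. Over $\R$, the integral of
$|s|$ over $s^2\|\bq(1,t)\|\le1$ is $1/\|\bq(1,t)\|$. Over $\Q_p$, the
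condition $|\bu|_p=1$ means $|s|=\max(1,|t|)^{-1}$, and the integral of
$|s|^{-1}$ over this set is $1-1/p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $p^j$ be the exact power of $p$ dividing $D$. By~\eqref{adj}, the
integrand in Lemma~\ref{dens} equals $\gcd(\bq(\bu),p^j)$. Hence
$\sigma_p=1-p^{-2}$ if $j=0$, and otherwise
\[
\sigma_p=p^{-2j}\sideset{}{^*}\sum_{\ba\bmod p^j}\gcd(\bq(\ba),p^j).
\]
The Chinese remainder theorem now gives
$\gamma=\frac12\sigma_\infty\prod_{p\mid D}\sigma_p$, and so $c_Q'=c_Q$.
By~\eqref{rho} we have $E\ll K_0^{1/2}D\HQ^{3/2}$. The theorem follows from
Proposition~\ref{asym}.
\end{proof}

\begin{rem}\label{better}
The exponent can be lowered by grouping the classes in Lemma~\ref{count}.
For $\ell\mid D$, suppose that $\theta D^2$ of them have $\lambda(\ba)=\ell$,
and let $R:=\rho(B\ell)^{1/2}$. The two arguments of that proof bound their
total error by $O(\theta D^2+\theta DR)$ and by $O(R^2)$. Using the first when
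$R\ge\theta^{1/2}D$ and the second otherwise, we get $O(\theta^{1/2}DR)$.
By~\eqref{q} these classes satisfy $\ell\mid L(\ba)$, so
$\theta\ell\le\gcd(b,e)\le D^{1/2}$, as $\gcd(b,e)^2\mid\Delta_Q$. Summing
over the $O_\epsilon(D^{\epsilon/3})$ divisors $\ell$, we may replace $E$ by
$O_\epsilon(D^{5/4+\epsilon/3}\rho)$. The error in Theorem~\ref{main} becomes
$O_\epsilon\bigl((BK_0)^{1/2}\log(BK_0)\HQ^{15/4+\epsilon}\bigr)$, which also
covers the refined bound stated in~\cite[\S6]{sofos}.
\end{rem}

\end{document}
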